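\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage{algorithm,algpseudocode,hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Efficient super-resolution without separation or positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study \emph{super-resolution} in Donoho's model. One sees the
  noisy low frequencies of a train of spikes on a grid $T$ times finer
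  than the cutoff wavelength, and knows only that no interval of
  $\kappa r$ wavelengths holds more than $r$ spikes. Exhaustive search
  has been known to be stable since 1992, but efficient algorithms
  with a comparable guarantee needed the spikes to be positive or well
  separated. We give a polynomial time algorithm for arbitrary complex
  amplitudes, every $r$, and every $\kappa>1$. It amplifies the noise
  by at most $(CT)^{2r-1}$, and both the exponent and the range of
  $\kappa$ are best possible. For small $r$, a variant runs in time
  nearly linear in the size of the grid. The method extends to higher
  dimensions, and to sampled images in which almost half of the
  samples are outliers.
\end{abstract}

\section{Introduction}

Super-resolution is the task of recovering point sources from a
blurred picture, at a scale finer than the blur. It goes back to Prony
in 1795, and arises in microscopy, astronomy, spectroscopy and
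seismology. Blurring erases the high frequencies, so recovery must
rely on the sources being sparse, and it can be very sensitive to
noise. It is therefore important to know how much of this sensitivity
is inherent, and whether a fast algorithm has to suffer more.

Donoho~\cite{Don92} gave the problem a precise form, which we state in
the periodic setting of~\cite{CF14,MC16}. Choose units so that the
cutoff frequency is $1$. For integers $n\ge1$ and $T\ge2$, the signal
is an $n$-periodic measure $x=\sum_{t\in\Gamma}x_t\delta_t$ with
complex amplitudes on the grid $\Gamma=T^{-1}\Z^d$. It has $N=(nT)^d$
unknowns. We observe
\begin{equation}\label{eq:data}
  y_\omega=\int_{[0,n)^d}e^{-2\pi i\omega\cdot u}\,d(x+z)(u),
  \qquad \omega\in n^{-1}\Z^d\cap[-1,1]^d,
\end{equation}
where the noise $z$ is an adversarial periodic function. Every
perturbation of the data can be written this way. The only assumption
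on $x$ is that each cube of side $\kappa r$ contains at most $r$
spikes. The goal is an estimate $\wt x$ with
\begin{equation}\label{eq:goal}
  \norm{\wt x-x}_q\le K\norm{z}_q,
\end{equation}
where the norms are the $\ell_q$ and $L_q$ norms over one period. The
factor $K$ should not depend on $n$, on the number of spikes, or on
their amplitudes.

Working on the line with $q=2$, Donoho proved that
$K=O_r(T^{2r+1})$ is possible for $\kappa>2$, and that
$K=\Omega_r(T^{2r-1})$ is necessary. His upper bound applies to an
exhaustive search for a sparse signal that fits the data. He left open
whether a practical method can be stable in this sense.

Two cases have since been handled by convex programming, both with
$q=1$. Cand\`es and Fernandez-Granda~\cite{CF14} obtained $K=O(T^2)$
for separated spikes, meaning $r=1$ and $\kappa\ge2$. Morgenshtern and
Cand\`es~\cite{MC16} obtained $K=O_r(T^{2r})$ for every $r$ and
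$\kappa\ge1.87$, provided that $x$ is nonnegative. These hypotheses
matter, since $\ell_1$ minimization can fail on two nearby spikes of
opposite sign even without noise~\cite{DP15}. Subspace and Prony
methods do resolve signed clusters~\cite{LLF20,KDB24}. Their
guarantees, however, depend on the number of spikes and require the
noise to be small next to the weakest one. To our knowledge, no
efficient algorithm was known to achieve~\eqref{eq:goal} for signed
spikes with $r\ge2$.

We give such an algorithm. For $d=1$ it has $K=(CT)^{2r-1}$, for all
$q\in[1,\infty]$ at once and for every $\kappa>1$. This matches
Donoho's lower bound. It also improves the exponent and the density
in~\cite{MC16} when $x$ happens to be nonnegative. The algorithm is
given $\kappa$ and $r$, but not the noise level or the number of
spikes.

\subsection{Algorithmic results}

Our plan comes from the robust polynomial regression algorithm of
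Kane, Karmalkar and Price~\cite{KKP17}. They assume that outliers are
rare in each interval of a partition, and estimate each interval
separately. The result is wrong by a multiple of the noise plus a
small fraction of the signal, and repeating the procedure on the
residual removes the second term. Donoho's assumption is local in the
same way, with spikes in the role of outliers.

\begin{definition}
  A set $S\subset\R^d$ is \emph{$(\kappa,r)$-regular} if every cube
  $u+[0,\kappa r)^d$ contains at most $r$ of its points.

  The \emph{cells} are the cubes $I_j=j+[0,1)^d$ for $j\in\Z^d$. For
  an $n$-periodic measure $v$, let $[v]_q$ be the $\ell_q$ norm of the
  masses $|v|(I_j)$ over the cells of one period.
\end{definition}

A measure $v$ on $\Gamma$ has $\norm v_q\le[v]_q$, and a function $z$
has $[z]_q\le\norm z_q$. So it is enough to prove~\eqref{eq:goal} for
the cell norms. Throughout the upper bounds we assume
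\[
  \kappa>1,\ \ \Lambda:=T\quad\text{if }d=1;
  \qquad\qquad
  \kappa\ge60\sqrt d,\ \ \Lambda:=rT\quad\text{if }d\ge2.
\]
We treat $d$ and $\kappa$ as fixed, and $C$ denotes a constant that
depends only on them. Section~\ref{sec:prelim} defines a constant
$b<1/2$ and a length $L_0=O(r\log\Lambda)$.

\paragraph{Pointwise recovery.} We start by estimating one amplitude.
We fit a trigonometric polynomial $p$ with $p(0)=1$ so that,
after multiplication by $p$, the data look like a single spike at the
origin. We then report the height of that spike if the fit is good
enough. This takes one least-squares problem.

\begin{restatable}{lemma}{lempoint}\label{lem:point}
  Let $L\ge L_0$ be an integer. Let $\mu$ be an $L$-periodic measure
  with $(\kappa,r)$-regular support in $\Gamma$, and let $\nu$ be an
  $L$-periodic complex measure with total variation $\delta$ per
  period. Given the Fourier coefficients of $\mu+\nu$ in
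  $[-2b,2b]^d$, Algorithm~\ref{alg:point} returns $\mu(\{0\})$ with
  error at most $(C\Lambda)^{2r-1}\delta$.
\end{restatable}

The exponent here is the right one. But if we apply the lemma directly
at each grid point, every amplitude is charged for all of the noise,
which loses a power of $n$ in~\eqref{eq:goal}. Each amplitude also
costs a least-squares problem as large as the whole data set.

\paragraph{Local recovery.} Both defects can be addressed by
multiplying the signal by a window around the point of interest. A
window that can be applied to low-frequency data never has compact
support, so distant spikes leak into it. We subtract our current
estimate of those spikes, and count what remains as noise.

\begin{restatable}{lemma}{lemrefine}\label{lem:refine}
  Let $x$ have $(\kappa,r)$-regular support, and let $\wt x$ be any
  $n$-periodic measure on $\Gamma$. Given $y$ and $\wt x$,
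  Algorithm~\ref{alg:refine} returns $x'$ such that, for all
  $q\in[1,\infty]$,
  \[
    [x'-x]_q\le(C\Lambda)^{2r-1}[z]_q+\tfrac12[\wt x-x]_q.
  \]
  It takes time $N\log N\cdot\poly(r\log T)$.
\end{restatable}

\paragraph{Iterating on the residual.} With $\wt x=0$ the second term
can swamp all the faint spikes. As in~\cite{KKP17}, each further round
halves it, using the same data and the same short windows. A crude
initial estimate from Lemma~\ref{lem:point} makes the number of rounds
independent of the amplitudes.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
  Let $x$ have $(\kappa,r)$-regular support. In time $\poly(N,r)$,
  Algorithm~\ref{alg:main} returns $\wt x$ such that, for all
  $q\in[1,\infty]$,
  \[
    \norm{\wt x-x}_q\le[\wt x-x]_q\le(C\Lambda)^{2r-1}\norm z_q.
  \]
  If it is instead started from zero and run for $J$ rounds, it takes
  time $J\cdot N\log N\cdot\poly(r\log T)$, and the right-hand side
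  grows by $2^{-J}r\norm x_q$.
\end{restatable}

For example, a signal with $r$ spikes per period is regular whenever
$n\ge\kappa r$, so the theorem covers ordinary sparsity as well.

An instrument often records samples of a blurred image in place of
Fourier coefficients, and some samples may be corrupted. Fix a
Gaussian $\phi(u)=e^{-\norm u_2^2/s^2}$. Call a sample $(u_i,y_i)$,
with $u_i\in[0,n)^d$, an \emph{inlier} if
$|y_i-(\phi*x)(u_i)|\le\sigma$. A Gaussian is not band-limited, so
estimating~\eqref{eq:data} from samples introduces an error
proportional to the signal. The same iteration removes this error too.

\begin{corollary}\label{cor:pixels}
  Let $x$ have $(\kappa,r)$-regular support, and allow constants to
  depend on $s$. Let $m\ge C\sqrt{r\log\Lambda}$ be an integer, and
  divide $[0,n)^d$ into cubes of side $1/m$. If the inliers form a
  strict majority of the samples in every cube, then $J$ rounds of
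  polynomial time each produce $\wt x$ with
  \[
    \norm{\wt x-x}_\infty\le(C\Lambda)^{2r-1}\sigma+2^{-J}r\norm x_\infty.
  \]
  For uniformly random $u_i$, each corrupted independently with a
  fixed probability below $1/2$, the hypothesis holds with probability
  $1-\delta$ given $O((nm)^d\log\frac{nm}{\delta})$ samples.
\end{corollary}

\subsection{Impossibility results}

Section~\ref{sec:lower} checks that two standard examples match
Theorem~\ref{thm:main} in our normalization.

\paragraph{Noise amplification.} Every estimator has $K\ge(cT)^{2r-1}$
for a constant $c>0$, even on nonnegative signals. For $d=1$ our bound
is therefore tight up to the value of $C$, uniformly in $r$. For
$d\ge2$ it is tight for each fixed $r$.

\paragraph{Density.} For $d=1$ and $\kappa<1$, two different regular
signals can have identical data. For $d\ge2$ we make no claim that our
condition on $\kappa$ is sharp.

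\subsection{Related Work}

The exponent $2r-1$ is familiar as an information-theoretic quantity.
It was established for sparse signals in~\cite{DN15} and for clustered
ones in~\cite{BGY21}, and it also appears in generalized Ingham
inequalities~\cite{BKL02}. Our contribution is an efficient algorithm
that attains it. For separated spikes, Moitra~\cite{Moi15} showed that
the matrix pencil method works down to the critical separation, and
Bernstein and Fernandez-Granda~\cite{BF19} treated Gaussian blur with
sparse corruptions. These two papers, like~\cite{LLF20,KDB24}, allow
spikes off the grid, which we do not. Fourier interpolation without a
frequency gap~\cite{CKPS16,CCSW26} needs no separation, but it
reconstructs the observed band and not the spikes.

Apart from the iteration of~\cite{KKP17}, we borrow several tools. The
fit in Lemma~\ref{lem:point} is the APES filter of Li and
Stoica~\cite{LS96}, to which we add a norm constraint and a threshold.
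We analyze it by multiplying the fitted filter by the ideal one. That
device is used in Berlekamp--Welch decoding, in the adaptive filters
of Nemirovski and coauthors~\cite{HJNO15}, and in a recent robust
polynomial decoder~\cite{MK26}. Building the ideal filter as a product
over $r$ separated sets follows~\cite{MC16}. Sharply decaying windows
are standard in sparse Fourier transforms~\cite{CKPS16}.

\section{Preliminaries}\label{sec:prelim}

We write $e(\theta)=e^{2\pi i\theta}$ and
$\sinc u=\sin(\pi u)/(\pi u)$. For $u\in\R^d$, $|u|$ is the maximum
norm. The Fourier coefficients of an $L$-periodic measure are
$\wh\mu(\xi)=\int_{[0,L)^d}e(-\xi\cdot u)\,d\mu(u)$ for
$\xi\in L^{-1}\Z^d$. A function \emph{has band $B$} if it equals
$\int e(\xi\cdot u)\,d\lambda(\xi)$ for a finite complex measure
$\lambda$ on $[-B,B]^d$. Bands add under multiplication.

Set
\[
  \beta=\frac{1-1/\kappa}{12},\qquad b=\frac12-\beta,\qquad
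  k=\lceil C_0r\log_2\Lambda\rceil,\qquad R=\lceil k/\beta\rceil,\qquad
  L_0=2R+\lceil\kappa r\rceil.
\]
Here $C_0$ is a large constant that is chosen last; no constant
written $C$ or $C_1$ depends on it. Our window is
\[
  W(u)=\prod_{l=1}^d\sinc^2(\beta u_l)\,\sinc^k(2\beta u_l/k).
\]
It has band $2\beta$, and $W(0)=1$. Let
$E(u)=\prod_l(1+|u_l|)^{-2}$. Since
$|\sinc v|\le\min(1,\frac1{\pi|v|})$,
\begin{equation}\label{eq:window}
  |W(u)|\le CE(u)\ \text{ for all }u,\qquad
  |W(u)|\le C2^{-k}E(u)\ \text{ for }|u|\ge R.
\end{equation}

For an integer $L$, let $V_L$ be the span of the functions
$e(\xi\cdot u)$ with $\xi\in L^{-1}\Z^d\cap[-b,b]^d$, normed by
$\norm p_2^2=\int_{[0,L)^d}|p|^2$. As $b<1/2$, we have
$\dim V_L\le L^d$. Cauchy--Schwarz then gives
\begin{equation}\label{eq:nik}
  \norm p_\infty\le\norm p_2\qquad\text{for }p\in V_L.
\end{equation}
Regularity lets us isolate one grid point from the other spikes. We
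defer the construction to Appendix~\ref{app:isolate}.

\begin{restatable}{lemma}{lemisolate}\label{lem:isolate}
  There is a constant $C_1$ for which the following holds with
  $A=C_1^r\Lambda^{r-1}$. Let $L\ge L_0$ be an integer, and let
  $S\subset\Gamma$ be $L$-periodic and $(\kappa,r)$-regular. Then some
  $Q\in V_L$ has $Q(0)=1$, vanishes on $S\setminus L\Z^d$, and
  satisfies
  \[
    \norm Q_2\le A\ \text{ if }0\in S,\qquad
    \norm Q_2\le A\Lambda\ \text{ if }0\notin S.
  \]
\end{restatable}

We also fix a Schwartz function $\psi$ whose Fourier transform is $1$
on $[-1,1]^d$ and $0$ outside $[-2,2]^d$, and put
$\psi_B(u)=B^d\psi(Bu)$. Bernstein's inequality states that a periodic
function $f$ of band $B$ has $\norm{\partial_lf}_q\le2\pi B\norm f_q$
for $1\le q\le\infty$.

Running times count arithmetic operations and evaluations of standard
functions, including the periodized Gaussian. We charge $\poly(M)$ for
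a least-squares problem with $M$ unknowns, one linear constraint and
one norm constraint. Such a problem reduces to a singular value
decomposition and a monotone scalar equation.

\section{Pointwise recovery}

In the setting of Lemma~\ref{lem:point}, write
$Y(f)=\int_{[0,L)^d}f\,d(\mu+\nu)$. The given coefficients determine
$Y(pg)$ for all $p,g\in V_L$. For $p\in V_L$ and $c\in\mathbb C$,
define
\[
  \eta(p,c)=\max_{g\in V_L,\ \norm g_2\le1}|Y(pg)-c\,g(0)|.
\]
If $(g_\xi)$ is an orthonormal basis of $V_L$, then
$\eta(p,c)^2=\sum_\xi|Y(pg_\xi)-c\,g_\xi(0)|^2$. Minimizing $\eta$ is
thus a least-squares problem with at most $L^d+1$ unknowns.

\begin{algorithm}[ht]
  \caption{Estimating the amplitude at the origin}\label{alg:point}
  \begin{algorithmic}[1]
    \Procedure{Point}{Fourier coefficients of $\mu+\nu$, period $L$}
    \State Minimize $\eta(p,c)$ over $c\in\mathbb C$ and $p\in V_L$
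      with $p(0)=1$ and $\norm p_2\le A$
    \State \textbf{return} $c$ if $|c|>2A\Lambda\,\eta(p,c)$, and $0$
      otherwise
    \EndProcedure
  \end{algorithmic}
\end{algorithm}

The constraints are feasible, by Lemma~\ref{lem:isolate} with
$S=L\Z^d$. They use the smaller of the two bounds in that lemma.
Together with the threshold, this is what gives the exponent $2r-1$ in
place of $2r$.

\lempoint*
\begin{proof}
  Let $\mu_0=\mu(\{0\})$, and take $Q$ from Lemma~\ref{lem:isolate}
  for the support of $\mu$. For every $g\in V_L$ we have
  $\int Qg\,d\mu=\mu_0g(0)$, so~\eqref{eq:nik} gives
  \begin{equation}\label{eq:ideal}
    |Y(Qg)-\mu_0g(0)|\le\norm Q_2\norm g_2\,\delta.
  \end{equation}
  Let $(p,c)$ be the minimizer and $\eta$ its value. We estimate
  $Y(pQ)$ in two ways. By~\eqref{eq:ideal} with $g=p$, it is within
  $A\norm Q_2\delta$ of $\mu_0$. By the definition of $\eta$, it is
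  within $\eta\norm Q_2$ of $c$. Hence
  \begin{equation}\label{eq:cross}
    |c-\mu_0|\le\norm Q_2\,(\eta+A\delta).
  \end{equation}

  Suppose that $\mu_0\ne0$. Then $\norm Q_2\le A$, so the pair
  $(Q,\mu_0)$ is feasible, and~\eqref{eq:ideal} shows that
  $\eta\le A\delta$. By~\eqref{eq:cross}, $|c-\mu_0|\le2A^2\delta$.
  The threshold moves $c$ by at most
  $2A\Lambda\eta\le2A^2\Lambda\delta$.

  Suppose that $\mu_0=0$. An output of $0$ is exact. If the output is
  $c$, then $A\Lambda\eta<|c|/2$, and~\eqref{eq:cross} with
  $\norm Q_2\le A\Lambda$ gives $|c|\le|c|/2+A^2\Lambda\delta$. So
  $|c|\le2A^2\Lambda\delta$.

  In both cases the error is at most $K_0\delta$, where
  \[
    K_0:=4A^2\Lambda\le(C\Lambda)^{2r-1}.\qedhere
  \]
\end{proof}

Exact minimization is not essential. If $(p,c)$ is feasible and its
value is within $\tau$ of the minimum, the same proof bounds the error
by $K_0\delta+3A\Lambda\tau$.

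\section{Local recovery}

A cell has $T^d$ grid points, and we cannot afford to make an error at
all of them. To \emph{prune} a vector, we keep its $r$ entries of
largest modulus in each cell and set the others to zero.

\begin{lemma}\label{lem:prune}
  Let $x$ have $(\kappa,r)$-regular support, and suppose that
  $|c_t-x_t|\le\eps$ for all $t\in\Gamma\cap I_j$. Then the result
  $x'$ of pruning $c$ has $|x'-x|(I_j)\le3r\eps$.
\end{lemma}
\begin{proof}
  The kept entries contribute at most $r\eps$. Since $\kappa r\ge1$,
  the cell contains at most $r$ spikes. If a spike $t$ is discarded,
  then some kept entry $t'$ has $x_{t'}=0$. Therefore
  $|c_t|\le|c_{t'}|\le\eps$, and $|x_t|\le2\eps$.
\end{proof}

Let $\Xi=L_0^{-1}\Z^d\cap[-2b,2b]^d$, and put
$w_\xi(u)=W(u)e(-\xi\cdot u)$ for $\xi\in\Xi$. Given an estimate
$\wt x$ and a grid point $t$, the \emph{local data} at $t$ are
\begin{equation}\label{eq:local}
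  Y_t(\xi)=\int_{\R^d}w_\xi(u-t)\,d(x+z-\wt x)(u)
  +\sum_{v\in\Gamma,\ |v|\le R}w_\xi(v)\,\wt x_{t+v}.
\end{equation}
In words, we window the residual and then restore the nearby part of
$\wt x$. The function $w_\xi$ has band $2\beta+2b=1$. By Poisson
summation, the integral in~\eqref{eq:local} equals
\begin{equation}\label{eq:poisson}
  n^{-d}\sum_{\omega\in n^{-1}\Z^d\cap[-1,1]^d}
  \wh{w_\xi}(-\omega)\,\bigl(y_\omega-\wh{\wt x}(\omega)\bigr)\,
  e(\omega\cdot t),
\end{equation}
so the local data can be computed from $y$ and $\wt x$.

\begin{algorithm}[ht]
  \caption{One round of refinement}\label{alg:refine}
  \begin{algorithmic}[1]
    \Procedure{Refine}{$y,\wt x$}
    \State Compute $Y_t(\xi)$ for all $\xi\in\Xi$ and
      $t\in\Gamma\cap[0,n)^d$
    \State $c_t\gets\textsc{Point}(Y_t,L_0)$ for each $t$
    \State \textbf{return} the result of pruning $c$
    \EndProcedure
  \end{algorithmic}
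\end{algorithm}

\begin{algorithm}[ht]
  \caption{Super-resolution}\label{alg:main}
  \begin{algorithmic}[1]
    \Procedure{Recover}{$y$}
    \State $L\gets$ the least multiple of $n$ with $L\ge L_0$
    \State For each $t$, get $c_t$ by running \textsc{Point} with
      period $L$ on $x+z$ translated by $-t$
    \State $\wt x\gets$ the result of pruning $c$
    \For{$\lceil d\log_2(nL)\rceil$ rounds}
      \State $\wt x\gets\textsc{Refine}(y,\wt x)$
    \EndFor
    \State \textbf{return} $\wt x$
    \EndProcedure
  \end{algorithmic}
\end{algorithm}

\lemrefine*
\begin{proof}
  Fix $t$. Let $\mu_t$ and $\nu_t$ be the $L_0$-periodizations of the
  finite measures
  \[
    \sum_{v\in\Gamma,\ |v|\le R}W(v)\,x_{t+v}\,\delta_v
    \qquad\text{and}\qquad
    W(u)z(t+u)\,du+
    \sum_{v\in\Gamma,\ |v|>R}W(v)\,(x-\wt x)_{t+v}\,\delta_v.
  \]
  By~\eqref{eq:local}, the numbers $Y_t(\xi)$ are exactly the Fourier
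  coefficients of $\mu_t+\nu_t$. Distinct translates of $[-R,R]^d$ by
  $L_0\Z^d$ are at distance at least $\kappa r$, so no half-open cube
  of side $\kappa r$ meets two of them. Thus $\mu_t$ has
  $(\kappa,r)$-regular support in $\Gamma$. Also $\mu_t(\{0\})=x_t$.

  Next we bound $\nu_t$. If $t\in I_j$ and $u\in I_i$, then
  $E(u-t)\le4^dE(i-j)$. By~\eqref{eq:window}, for every $t\in I_j$ the
  total variation of $\nu_t$ per period is at most
  \[
    \delta_j:=C\sum_{i\in\Z^d}E(i-j)
    \Bigl(|z|(I_i)+2^{-k}|x-\wt x|(I_i)\Bigr).
  \]
  Lemma~\ref{lem:point} gives $|c_t-x_t|\le K_0\delta_j$ throughout
  $I_j$, and Lemma~\ref{lem:prune} gives
  $|x'-x|(I_j)\le3rK_0\delta_j$. The kernel $E$ is summable over
  $\Z^d$, so Young's inequality yields
  \[
    [x'-x]_q\le CrK_0\bigl([z]_q+2^{-k}[x-\wt x]_q\bigr).
  \]
  We have $CrK_0\le(C\Lambda)^{2r-1}$ after enlarging $C$, and
  $2^{-k}\le\Lambda^{-C_0r}$. For large $C_0$ the coefficient of the
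  last term is at most $1/2$.

  It remains to bound the time. There are $O(k^d)$ frequencies $\xi$.
  In each coordinate, $\wh W$ is a convolution of $k+2$ box functions
  of only two widths, so it is a spline that can be evaluated in time
  $\poly(k)$. For fixed $\xi$, one FFT of size $N$
  evaluates~\eqref{eq:poisson} at every $t$. The sum
  in~\eqref{eq:local} is a cyclic convolution of size $N$, whose
  kernel is assembled from $(2RT+1)^d=O(Nk^d)$ values. Finally, each
  of the $N$ calls to \textsc{Point} has $O(k^d)$ unknowns. The total
  is $N\log N\cdot\poly(k)$.
\end{proof}

\thmmain*
\begin{proof}
  Let $\wt x^{(J)}$ be the estimate after $J$ rounds. By
  Lemma~\ref{lem:refine} and induction,
  \begin{equation}\label{eq:iterate}
    [\wt x^{(J)}-x]_q\le2(C\Lambda)^{2r-1}[z]_q
    +2^{-J}[\wt x^{(0)}-x]_q.
  \end{equation}
  Each cell holds at most $r$ spikes, so $[x]_q\le r\norm x_q$. Taking
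  $\wt x^{(0)}=0$ proves the second claim.

  For the first claim we examine the initial estimate. Viewed with
  period $L$, the measure $x+z$ has Fourier coefficients
  $(L/n)^dy_\xi$ at the observed frequencies $\xi\in n^{-1}\Z^d$, and
  zero at the other frequencies in $[-1,1]^d$. Translation only
  changes their phases, so the input to \textsc{Point} is available.
  The noise has total variation $(L/n)^d[z]_1\le L^d[z]_q$ per period.
  Lemmas~\ref{lem:point} and~\ref{lem:prune}, summed over the $n^d$
  cells, give
  \[
    [\wt x^{(0)}-x]_q\le3rK_0\,(nL)^d\,[z]_q.
  \]
  With $J=\lceil d\log_2(nL)\rceil$, the last term
  of~\eqref{eq:iterate} is at most $3rK_0[z]_q$, as required. The time
  is polynomial because $L\le n+L_0$.
\end{proof}

For sampled images we combine the theorem with the median step
of~\cite{KKP17}. We pass from medians back to a smooth function by
convolution, as in irregular sampling~\cite{FG94}.

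\begin{proof}[Proof of Corollary~\ref{cor:pixels}]
  Let $K_1=(C\Lambda)^{2r-1}$ be the factor in Theorem~\ref{thm:main},
  and let $\eps=c_1/K_1$ for a small constant $c_1$. We describe a
  round that takes $\wt x$ to $x'$ with
  \begin{equation}\label{eq:outer}
    [x'-x]_\infty\le CK_1\sigma+\tfrac12[\wt x-x]_\infty.
  \end{equation}
  Iterating from zero then proves the error bound.

  For $B\ge1$, the Fourier transform of $\phi-\psi_B*\phi$ vanishes on
  $[-B,B]^d$. Since $\wh\phi$ is Gaussian, this transform and its
  derivatives of order at most $2d$ have $L_1$ norm at most
  $Ce^{-B^2/C}$. Integration by parts gives
  $|\phi-\psi_B*\phi|\le Ce^{-B^2/C}E$. Write $v=x-\wt x$ and
  $f=\psi_B*\phi*v$. For a suitable
  $B=O(\sqrt{\log(1/\eps)})=O(\sqrt{r\log\Lambda})$, we get
  \[
    \norm{\phi*v-f}_\infty\le\eps[v]_\infty,\qquad
    \norm f_\infty\le C[v]_\infty.
  \]
  At an inlier, the residual $y_i'=y_i-(\phi*\wt x)(u_i)$ is therefore
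  within $\sigma'=\sigma+\eps[v]_\infty$ of $f(u_i)$.

  We estimate $f$ by an inner iteration from $f_0=0$. On each cube of
  side $1/m$, let $M_j$ equal the median of the values $y_i'-f_j(u_i)$
  in that cube, taken separately for real and imaginary parts. Set
  $f_{j+1}=\psi_{2B}*(f_j+M_j)$. The function $f-f_j$ has band $4B$.
  By Bernstein's inequality it varies by at most
  $(8\pi dB/m)\norm{f-f_j}_\infty$ within a cube. The inliers are a
  majority, so
  \[
    \norm{f-f_j-M_j}_\infty\le
    \sqrt2\Bigl(\sigma'+\frac{8\pi dB}{m}\norm{f-f_j}_\infty\Bigr).
  \]
  As $f$ has band $2B$, we have
  $f-f_{j+1}=\psi_{2B}*(f-f_j-M_j)$. For $m\ge CB$ it follows that
  \[
    \norm{f-f_{j+1}}_\infty\le C\sigma'+\tfrac12\norm{f-f_j}_\infty.
  \]
  After $j=\lceil\log_2(1/\eps)\rceil$ steps,
  $\norm{f_j-\phi*v}_\infty\le C(\sigma+\eps[v]_\infty)$.

  Let $\chi$ be the Schwartz function with
  $\wh\chi=\wh\psi/\wh\phi$. On $[-1,1]^d$, the known measure
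  $\wt x+\chi*f_j$ has the same Fourier coefficients as $x+z$, where
  $z=\chi*(f_j-\phi*v)$. Theorem~\ref{thm:main}, applied to these
  coefficients, returns $x'$ with
  \[
    [x'-x]_\infty\le K_1\norm z_\infty\le CK_1(\sigma+\eps[v]_\infty).
  \]
  This is~\eqref{eq:outer} once $c_1$ is small enough.

  For random samples, each of the $(nm)^d$ cubes expects a large
  multiple of $\log(nm/\delta)$ points. Chernoff bounds for its numbers
  of inliers and of corrupted samples, and a union bound over the
  cubes, give the last statement.
\end{proof}

\section{Impossibility results}\label{sec:lower}

\subsection{Noise amplification}

The following is Donoho's finite difference example~\cite{Don92}; see
also~\cite{MC16}.

\begin{lemma}
  Let $\kappa\ge1$, $n\ge\kappa r$ and $q\in[1,\infty]$. If an
  estimator satisfies~\eqref{eq:goal} for all noise $z$ and all
  nonnegative $x$ with $(\kappa,r)$-regular support, then
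  $K\ge C^{-1}(T/4\pi)^{2r-1}$.
\end{lemma}
\begin{proof}
  Let $h$ be the $n$-periodic measure with mass
  $(-1)^j\binom{2r-1}{j}$ at $(j/T,0,\dots,0)$ for $0\le j<2r$. Write
  $h=x-x'$, where $x$ and $x'$ are its positive and negative parts.
  Each has $r$ spikes per period, so each has regular support.

  Let $z=\psi*h$. This is a $(2r-1)$-fold difference, with step $1/T$,
  of the $n$-periodization $\Psi$ of $\psi$. The function $\Psi$ has
  band $2$, and $\norm\Psi_q\le C$. By Bernstein's inequality,
  $\norm z_q\le C(4\pi/T)^{2r-1}$. The signal $x$ with noise $-z/2$
  gives the same data as the signal $x'$ with noise $z/2$. Hence
  $1\le\norm h_q\le K\norm z_q$.
\end{proof}

\subsection{Density}

\begin{lemma}
  Let $d=1$, $T\ge3$ and $\kappa\le1-1/T$, and let $n$ be a multiple
  of $T-1$. For every $r$, two distinct signals with
  $(\kappa,r)$-regular support have the same noiseless data.
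\end{lemma}
\begin{proof}
  Let $x$ have a unit spike at each multiple of $1-1/T$, and let $x'$
  be its translate by $1/T$. They are distinct, $n$-periodic and
  regular. Their Fourier coefficients vanish except at multiples of
  $T/(T-1)$. The only such frequency in $[-1,1]$ is $0$, where they
  agree.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:isolate}}\label{app:isolate}

A set is \emph{$\Delta$-separated} if distinct points of it are at
distance at least $\Delta$. In one dimension we use the following
form of Ingham's inequality.

\begin{lemma}[\cite{MV74}]\label{lem:mv}
  If $X\subset\R$ is $\Delta$-separated, $B>0$, and $(c_s)_{s\in X}$
  is finitely supported, then
  \[
    \int_{-B/2}^{B/2}\Bigl|\sum_{s\in X}c_se(s\xi)\Bigr|^2d\xi
    \ge(B-1/\Delta)\sum_{s\in X}|c_s|^2.
  \]
\end{lemma}

We first isolate the origin without asking for periodicity. Put
$a=\frac12-3\beta$, and note that $a\ge1/4$.

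\begin{lemma}\label{lem:line}
  Let $S\subset\Gamma$ be $(\kappa,r)$-regular. There is a function
  $h$ of band $a$ with $h(0)=1$ and $h=0$ on $S\setminus\{0\}$, such
  that $\norm h_\infty\le C^r\Lambda^{r-1}$ if $0\in S$ and
  $\norm h_\infty\le C^r\Lambda^r$ otherwise.
\end{lemma}
\begin{proof}
  We split $S$ into separated classes $S_1,\dots,S_r$. For each class
  we construct $h_i$ of band $a/r$ with $h_i(0)=1$ and $h_i=0$ on
  $S_i\setminus\{0\}$. Then we take $h=\prod_ih_i$.

  \emph{The case $d=1$.} Let $\Delta=\kappa r$ and $\gamma=3\beta$, so
  that $2a=1/\kappa+2\gamma$. List $S$ in increasing order, and form
  the classes according to the index modulo $r$. By regularity, each
  class is $\Delta$-separated. We adjoin the origin to a class by a
  dual form of Haraux's argument~\cite{Har89}.

  Let $X=S_i\setminus\{0\}$ and $\rho_i=\min(\Delta,\dist(0,X))$. On
  either side of the origin, the $j$th point of $X$ has modulus at
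  least $j\rho_i$. So $\sum_{s\in X}s^{-2}\le4/\rho_i^2$. Take
  $B=(1/\kappa+\gamma)/r\le1/r$, for which $B-1/\Delta=\gamma/r$. By
  Lemma~\ref{lem:mv}, the functional
  \[
    \sum_{s\in X}c_se(s\xi)\longmapsto\sum_{s\in X}c_s/s
  \]
  is well defined on a subspace of $L_2[-B/2,B/2]$ and has norm at
  most $(2/\rho_i)\sqrt{r/\gamma}$. It is therefore integration
  against some $G\in L_2[-B/2,B/2]$ of at most this norm. The function
  $g(u)=\int G(\xi)e(u\xi)\,d\xi$ has band $B/2$ and satisfies
  \[
    g(s)=1/s\ \text{ for }s\in X,\qquad
    \norm g_\infty\le\sqrt B\,\norm G_2\le\frac{2}{\rho_i\sqrt\gamma}.
  \]
  Define
  \[
    h_i(u)=\bigl(1-ug(u)\bigr)\sinc(\gamma u/r)
    =\sinc(\gamma u/r)-\frac{r}{\pi\gamma}\,g(u)\sin(\pi\gamma u/r).
  \]
  The first expression shows that $h_i(0)=1$ and that $h_i$ vanishes
  on $X$. The second shows that $h_i$ has band
  $B/2+\gamma/(2r)=a/r$, and that $\norm{h_i}_\infty\le C\Delta/\rho_i$.

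  Let $m$ be the number of classes with $\rho_i<\Delta$. Then
  $m\le r$. If $0\in S$, the class of $0$ has $\rho_i=\Delta$, so
  $m\le r-1$. These $m$ values of $\rho_i$ are the moduli of distinct
  nonzero grid points, so the $j$th smallest is at least $j/(2T)$.
  Consequently
  \[
    \norm h_\infty\le C^r\,\frac{(2\kappa rT)^m}{m!}
    \le C^re^{2\kappa r}\,T^m.
  \]

  \emph{The case $d\ge2$.} Let $\Delta=\kappa r/2$. Each point of $S$
  has at most $r-1$ others at distance less than $\Delta$, so greedy
  coloring gives $r$ classes that are $\Delta$-separated. Fix a class,
  and let $X=\{0\}\cup\{s\in S_i:|s|\ge\Delta/2\}$. This set is
  $\Delta/2$-separated, and it omits at most one point $s^*$ of $S_i$.
  If $0\in S_i$, it omits none.

  The kernel $\Phi(u)=\prod_l\sinc^2(u_l/(8r))$ has band $1/(8r)$.
  Given $s\in X$, tile $\R^d$ by half-open cubes of side $\Delta/2$
  centered at $s+j\Delta/2$, for $j\in\Z^d$. Each contains at most one
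  point $s'$ of $X$, and that point has
  $|s'_l-s_l|\ge\kappa r|j_l|/8$ for all $l$. Since
  $\kappa\ge60\sqrt d$,
  \[
    \sum_{s'\in X\setminus\{s\}}\Phi(s-s')
    \le\Bigl(1+2\sum_{j\ge1}\Bigl(\frac{64}{\pi\kappa j}\Bigr)^2\Bigr)^d-1
    =\Bigl(1+\frac{4096}{3\kappa^2}\Bigr)^d-1\le\frac12.
  \]
  So the symmetric matrix $(\Phi(s-s'))_{s,s'\in X}$ has an inverse of
  norm at most $2$ on $\ell_1(X)$. This gives a function
  $g=\sum_{s\in X}c_s\Phi(\cdot-s)$ of band $1/(8r)$ with $g(0)=1$,
  $g=0$ on $X\setminus\{0\}$, and $\norm g_\infty\le2$.

  If no point was omitted, take $h_i=g$. Otherwise $s^*\ne0$, and some
  coordinate satisfies $1/T\le|s^*_l|<\Delta/2$. In that case take
  \[
    h_i(u)=g(u)\Bigl(1-\frac{\sin(\pi u_l/\Delta)}{\sin(\pi s^*_l/\Delta)}\Bigr).
  \]
  Its band is $1/(8r)+1/(\kappa r)\le a/r$. The denominator has
  modulus at least $2/(T\Delta)$, so
  $\norm{h_i}_\infty\le2+T\Delta\le C\Lambda$. Multiplying the $r$
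  bounds completes the proof.
\end{proof}

\lemisolate*
\begin{proof}
  Take $h$ from Lemma~\ref{lem:line}, and let
  \[
    P(u)=\sum_{j\in\Z^d}(hW)(u+Lj).
  \]
  By~\eqref{eq:window} the sum converges locally uniformly. The
  function $hW$ is integrable and has band $a+2\beta=b$, so the
  Fourier coefficients of $P$ vanish outside $[-b,b]^d$. Thus
  $P\in V_L$. Because $S$ is $L$-periodic, every term vanishes on
  $S\setminus L\Z^d$.

  The first bound in~\eqref{eq:window} shows that $\norm P_\infty$ and
  $\int_{[0,L)^d}|P|$ are both at most $C\norm h_\infty$. Hence
  $\norm P_2\le C\norm h_\infty$. Since $L\ge R$, the second bound
  gives
  \[
    |P(0)-1|\le C2^{-k}\norm h_\infty\le\tfrac12
  \]
  when $C_0$ is large. So $Q=P/P(0)$ has all the required properties.
\end{proof}

\end{document}
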